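\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Birationally elliptic varieties are elliptic\\ in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The results of \cite{LT}, \cite{KKT}, \cite{AKZ}, \cite{Ba} show that Gromov
ellipticity survives blowing up when the variety is locally stably flexible, or
complete and retract rational. We treat arbitrary elliptic varieties, at the
price of a subset of codimension two.

Namely, let $X$ and $X'$ be stably birational smooth complete varieties over an
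algebraically closed field of characteristic zero. If $X$ is algebraically
elliptic, then $X'$ has a spray which is dominating outside a closed subset of
codimension at least two. If the local sprays on $X$ can be chosen to extend to
the projective line, then every smooth blow-up of $X$ is elliptic at all points.
As an application, a finite group $\Gamma$ has the Beckmann--Black lifting
property over all extensions of the ground field as soon as one smooth complete
model of a faithful linear quotient $V/\Gamma$ is elliptic.

This is a partial answer to Gromov's question whether ellipticity is a
birational invariant. The question is not settled here in codimension two and
higher.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $X$ be a
smooth irreducible $k$-variety of dimension $n>0$. A \emph{spray} on $X$ is a
vector bundle $E\to X$ with a morphism $s:E\to X$ which is the identity on the
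zero section. It is \emph{dominating} at a closed point $x$ if $s|_{E_x}$ is
smooth at the origin. The variety $X$ is \emph{elliptic} if it has a spray which
is dominating at all closed points.

Gromov asked whether ellipticity of smooth complete varieties is a birational
invariant \cite[3.5.E$'''$]{Gr}. Even the case of one blow-up with a smooth
centre is open, see \cite[\S4.2]{Za}. That case is known for $\Aff^n$ \cite{LT}
and for locally stably flexible varieties \cite{KKT}. Smooth complete varieties
which are uniformly rational \cite{AKZ}, or merely retract rational \cite{Ba},
\cite{Ka}, are elliptic, and so are their blow-ups. The algebraic Oka-1
property, which concerns maps from complex curves, is a birational invariant
\cite[Cor.~3.4]{FL}. The holomorphic Oka property is not
\cite[Cor.~1.4]{Oka}.

Let $x\in X$ be a point, not necessarily closed. Let $R=\cO_{X,x}$, let $\kappa$
be its residue field and let $\xi_x:\Spec R\to X$ be the canonical morphism. A
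\emph{local spray} at $x$ is a $k$-morphism $\sigma:\Aff^1_R=\Spec R[t]\to X$
with $\sigma|_{t=0}=\xi_x$. It is \emph{complete} if it extends to $\Pro^1_R$.
Its \emph{velocity} is the vector of $T_X\otimes\kappa$ given by the restriction
of $\sigma$ to $\Spec\kappa[t]/(t^2)$. Call $X$ \emph{elliptic at} $x$
(respectively \emph{completely elliptic at} $x$) if the velocities of the local
sprays (respectively of the complete ones) span $T_X\otimes\kappa$. We use two
known facts.
\begin{itemize}
\item[(G1)] Let $U\subset X$ be an affine open subset and let
$\sigma:U\times\Aff^1\to X$ be the identity on $U\times0$. Then there is a rank
one spray on $X$ whose restriction to $U$ is isomorphic to $\sigma$
(\cite[3.5.B]{Gr}, \cite[Cor.~2.2]{KZ2}).
\item[(G2)] Finitely many rank one sprays on $X$ can be composed to a spray. At
each point, the image of its vertical differential is the sum of the images of
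theirs (\cite[1.3.B]{Gr}, \cite[Prop.~2.1]{KZ1}).
\end{itemize}
Local sprays spread out, so the points at which $X$ is elliptic form an open
set. By (G1) and (G2) a single spray is dominating on the whole of this set. In
particular, $X$ is elliptic if and only if it is elliptic at each closed point.

\begin{prop}\label{Key}
Let $X$ be elliptic and let $f:X'\to X$ be the blow-up of a non-zero coherent
ideal, with $X'$ smooth. Let $x'\in X'$ be a non-generic point, with local ring
$R$ and residue field $\kappa$, and let $w\in T_{X'}\otimes\kappa$.
\begin{itemize}
\item[(1)] There are an open set $\Omega\subset\Aff^1_R$ containing the closed
fibre and a morphism $\sigma:\Omega\to X'$ of velocity $w$ with
$\sigma|_{t=0}=\xi_{x'}$, such that $f\circ\sigma$ extends to $\Aff^1_R$.
\item[(2)] Suppose that $X$ is complete, that $x'$ is closed and that $X$ is
completely elliptic at $f(x')$. Then there is a complete local spray at $x'$ of
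velocity $w$.
\end{itemize}
\end{prop}

A composition of blow-ups is a blow-up, so the Proposition applies to any
sequence of blow-ups with smooth centres. We postpone its proof and first draw
the consequences.

\begin{thm}[Main]\label{Main}
Let $X$ and $X'$ be stably birational smooth complete varieties. If $X$ is
elliptic, then $X'$ has a spray which is dominating outside a closed subset of
codimension at least two.
\end{thm}

\begin{proof}[Proof of Main Theorem]
We have to show that $X'$ is elliptic at every point $x'$ of codimension one.

First let $X'$ be a smooth blow-up $f:X'\to X$. The ring $R=\cO_{X',x'}$ is a
discrete valuation ring. Take $\sigma$ from Proposition~\ref{Key}(1). A point of
$\Aff^1_R$ outside $\Omega$ lies in the generic fibre, so its local ring is a
discrete valuation ring. Since $f\circ\sigma$ is defined there and $f$ is
proper, $\sigma$ is defined there too. Thus $\sigma$ is a local spray, and its
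velocity is arbitrary.

Next let $X'$ be birational to $X$. By Hironaka's theorem there is a sequence of
blow-ups with smooth centres $X''\to X$ such that $X''\dashrightarrow X'$ is a
morphism. This morphism is an isomorphism over a neighbourhood of $x'$. So the
local sprays on $X''$ given by the first case yield local sprays at $x'$ with
all velocities.

In general $X\times\Pro^a$ is birational to $X'\times\Pro^b$ for some $a,b$. The
first product is elliptic, so the second one is elliptic outside a subset of
codimension at least two. Hence it is elliptic at a closed point $(h,u)$ with
$h$ in the closure of $x'$. Restrict the local sprays at $(h,u)$ to
$X'\times\{u\}$ and project them to $X'$. This shows that $X'$ is elliptic at
$h$, and therefore at $x'$.
\end{proof}

We are not able to remove the exceptional subset from Theorem~\ref{Main}. If
$\dim R\ge2$, the complement of $\Omega$ may be a non-empty set whose closure in
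$\Pro^1_R$ meets the closed fibre only at $t=\infty$. Moreover, nothing is proved
here at the centre of a blow-down. The first corollary below is a variant of the
Theorem, the second one gives a case without an exceptional subset, and the
third one is an application.

\begin{cor}[Main1]
Let $X$ be an elliptic variety, not necessarily complete, and let $X'$ be a
smooth blow-up of $X$. Then $X'$ has a spray which is dominating outside a
closed subset of codimension at least two.
\end{cor}

\begin{proof}
The first case of the preceding proof does not use the completeness of $X$.
\end{proof}

\begin{cor}[Main2]\label{Main2}
Let $X$ be a smooth complete variety which is completely elliptic at every
closed point. Then every smooth blow-up of $X$ has the same property. In
particular, every variety obtained from $X$ by a sequence of blow-ups with
smooth centres is elliptic.
\end{cor}

\begin{proof}
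The variety $X$ is elliptic, so Proposition~\ref{Key}(2) applies at every closed
point of the blow-up.
\end{proof}

No rationality or flexibility is assumed in Corollary~\ref{Main2}. Complete
local sprays underlie the curve-orbit property of \cite{AKZ}. They also arise
from smooth proper families of pointed conics, such as those used in
\cite{DKZ}.

\begin{cor}[Main3]\label{Main3}
Let $V$ be a faithful representation of a finite group $\Gamma$ over $k$.
Suppose that some smooth complete variety stably birational to $V/\Gamma$ is
elliptic. Then for every field $L\supset k$, every $\Gamma$-torsor over $L$ is
the fibre at $t=0$ of a geometrically connected $\Gamma$-cover of $\Pro^1_L$
which is unramified at $t=0$.
\end{cor}

The conclusion is the Beckmann--Black lifting property \cite{Be}. It is known
for all $\Gamma$ if $L$ is a large field \cite{CT}. Thus a positive answer to
Gromov's question whether smooth complete unirational varieties are elliptic
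\cite[3.5.E$''$]{Gr} would give this property over all fields containing $k$.

\begin{proof}
Put $K=k(V)^\Gamma$. Let $\gamma\in\Gamma$ have order $e>1$ and let $\zeta$ be a
primitive $e$-th root of unity. Choose coordinates on $V$ with
$\gamma z_i=\zeta^{a_i}z_i$ and $1\le a_i\le e$. The monomial valuation with
weights $a_i$ is divisorial. Its inertia group contains $\gamma$, because
$\gamma$ fixes the Laurent monomials of weight zero. Choose a smooth complete
model $X'$ of $K$ on which the restrictions of these finitely many valuations
are prime divisors $H_\gamma$. Let $\tau$ be the $\Gamma$-torsor defined by
$k(V)/K$ over a dense open subset of $X'$.

By Theorem~\ref{Main} there is a spray $(E,s)$ on $X'$, with projection $p$ and
rank $m$, which is dominating at the general points of $X'$ and of each
$H_\gamma$. Let $E^0$ be the locus where $(p,s):E\to X'\times X'$ is smooth. The
preimage of $X'\times H_\gamma$ in $E^0$ is non-empty and smooth over the first
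factor. So it meets the generic fibre $\Aff^m_K$ of $p$. Smooth base change
preserves inertia groups. Hence the geometric monodromy group of the cover
$s^*\tau$ of $\Aff^m_K$ contains a conjugate of each $\gamma$. A proper subgroup
of a finite group cannot meet all conjugacy classes, so this cover is
geometrically connected. It is unramified at the origin, with fibre $k(V)/K$.

Over $\bar K$, its restriction to the generic line through the origin is
irreducible and has a smooth rational point above the origin. So this
restriction is geometrically irreducible, and the same is true for a general
line through the origin defined over $K$. Fix such a line and spread the cover
out over a dense open set $X'_1\subset X'$. Every $L$-point of $X'_1$ then gives
a geometrically connected cover of $\Pro^1_L$ whose fibre at $0$ is the
corresponding fibre of $\tau$. Finally, every $\Gamma$-torsor over $L$ is the
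fibre of $\tau$ at an $L$-point of $X'_1$. Indeed, the twist of $V$ by this
torsor is a vector space by Hilbert's Theorem~90, and $L$ is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
We prove (1) and (2) together. The spray will first be constructed on an
\'etale neighbourhood and then approximated along a divisor over which this
neighbourhood is an isomorphism. This way of passing from \'etale to Zariski
neighbourhoods is used by Banecki \cite{Ba} for retract rational varieties. Here
the coordinates on affine space are replaced by the parameters of a spray.

Let $(E,s)$ be a dominating spray on $X$, with projection $p$ and rank $m$. Let
$I$ be the ideal which is blown up, and put $x=f(x')$, $\xi'=\xi_{x'}$.
Multiplying $I$ by the ideal of a prime divisor through $x$ does not change
$X'$. So we assume that $I$ vanishes at $x$.

\medskip
\emph{Step 1. An auxiliary curve in $X$.}
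Let $E^0\subset E$ be the open set where $(p,s):E\to X\times X$ is smooth. It
contains the zero section. Put $Y=E^0\times_{s,X,f}X'$. Then $Y$ is smooth over
$X\times X'$, and it has relative dimension $m$ over $X$. The zero section gives
a morphism $j:X'\to Y$. Choose an affine open neighbourhood $U$ of $x$ and an
affine open set $W\subset Y$ lying over $U$ and containing $j(x')$. We choose
$W$ so small that the pull-back of the invertible ideal $I\cO_{X'}$ to $W$ is
generated by one function $\delta$. Then $\delta(j(x'))=0$, and
$F=\{\delta=0\}$ meets each fibre of $W\to U$ in a divisor. Fix a closed
embedding $W\subset\Aff^N\times U$, with coordinates $z_1,\dots,z_N$, and let
$\bar F$ be the closure of $F$ in $\Pro^N\times U$.

In case (1) put $\hat E=E$. In case (2) let $\hat E$ be the projective
completion of $E$. The rational map $f^{-1}\circ s:\hat E\dashrightarrow X'$ is
defined outside a closed set $Z$ of codimension at least two, since $f$ is
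proper in case (1) and $X'$ is complete in case (2). No fibre of $E$ is
contained in $Z$, because $s$ is dominant on each fibre. Both $Z$ and
$\bar F\setminus F$ have dimension at most $n+m-2$. So there is a dense open set
$X^\circ\subset U$ over which their fibres have dimension at most $m-2$.

Put $\Lambda=\Aff^1_R$ in case (1) and $\Lambda=\Pro^1_R$ in case (2). Let
$\lambda$ be the generic point of the closed fibre of $\Lambda$, and let $o$ be
the point $t=0$ of this fibre. There is a morphism
\[
g:\Lambda\to X\quad\text{with}\quad g|_{t=0}=f\circ\xi',\qquad
g(\lambda)\in X^\circ .
\]
In case (1) trivialize $E$ near $x$ and take $g(t)=s(f\circ\xi',tv)$ for a
general $v\in k^m$. In case (2) take the spray given by Lemma~\ref{Reach} of
Appendix~A and pull it back to $R$.

\medskip
\emph{Step 2. A subscheme finite over $R$.}
Put $\Lambda_U=g^{-1}(U)\cap\Aff^1_R$ and $W_\Lambda=W\times_U\Lambda_U$. This
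scheme is smooth over $\Lambda_U\times X'$. The morphism $j\circ\xi'$ defines a
section $\eta:\Spec R\to W_\Lambda$ over $t=0$. Let $y$ be the image of the
closed point. By smoothness there is a tangent vector $\tilde w$ at $y$ to the
fibre of $W_\Lambda$ over $\kappa$ which is mapped to $(\partial_t,w)$.

Let $W_o$ be the fibre of $W_\Lambda$ over $o$ and let $T$ be its tangent space
at $y$. Choose functions
\[
\ell_i^0=\sum_{\nu} r_{i\nu}\,(z_\nu-\eta^*z_\nu)+r_it\qquad(1\le i\le m),
\qquad r_{i\nu},r_i\in R,
\]
with the following properties. Their differentials at $y$ kill $\tilde w$ and
restrict to a basis of $T^*$. The common kernel of
$d\ell^0_1,\dots,d\ell^0_{m-1}$ in $T$ is a line which is not contained in the
tangent cone of the divisor $\{\delta=0\}\subset W_o$. Such a choice is possible
since $\kappa$ is infinite and $dt(\tilde w)=1$.

For $i<m$ put $\ell_i=\ell_i^0+t^2c_i$, where $c_i$ is an affine linear function
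of the $z_\nu$ with coefficients in $k$. Let
\[
\cS=\{\ell_1=\dots=\ell_{m-1}=0\}\subset W_\Lambda .
\]
Then $\cS$ contains the section $\eta$ and is smooth of relative dimension one
over $\Lambda$ at $y$. The point $y$ is isolated in the fibre of
$\cS\cap\{\delta=0\}$ over $o$.

As the $c_i$ vary, the tuples $(\ell_i)$ form a Zariski dense set of tuples of
affine linear functions over $\kappa(t)$. So for general $c_i$ the following
holds over $\lambda$. The scheme $\cS$ is smooth of relative dimension one, by
Bertini's theorem. The projective hyperplanes $\ell_i=0$ have no common point
with the fibre of $\bar F\setminus F$, which has dimension at most $m-2$. It
follows that over the local ring $\cO_{\Lambda,\lambda}$ the scheme
$\cS\cap\{\delta=0\}$ is both projective and affine, and hence finite.

Thus Lemma~\ref{Geom} of Appendix~B applies to $\cS$, $\delta$, $\eta$ and
$\ell=\ell_m^0$. It gives a subscheme $D\subset\cS$ which is finite over $R$,
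contains $y$ and is embedded in $\Aff^1_R$. We identify $D$ with its image,
which is closed in $\Lambda$. For each closed point $q\in D$ the Lemma also
gives a quotient $B'_q$ of $\cO_{\cS,q}$, essentially \'etale over
$B_q=\cO_{\Lambda,q}$, with
\[
B'_q/(\delta^3)=\cO_{D,q}.
\]
The scheme $\Spec B'_y$ contains the section $\eta$ and is tangent to
$\tilde w$. Each $B'_q$ is regular, hence a domain. We have $\delta\ne0$ in
$B'_q$, because $B'_q\otimes_R\kappa$ has dimension one while $D$ is finite over
$R$.

\medskip
\emph{Step 3. A section of $g^*E$.}
The projection $\cS\to E$ gives a section $b_q$ of $g^*E$ over each
$\Spec B'_q$, and a section $b_D$ over $D$. The local ring $B'_y/(t)$ is
essentially \'etale over $R$ and has the retraction $\eta^*$, so it equals $R$.
Therefore $b_y$ vanishes modulo $t$. The only closed point of $D\cap\{t=0\}$ is
$y$, so $b_D$ vanishes on this scheme. Hence $b_D$ and the zero section over
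$\{t=0\}$ glue to a section $b^+$ of $g^*E$ over the closed subscheme
$D^+=D\cup\{t=0\}$ of $\Lambda$. Let $J$ be the ideal sheaf of $D^+$.

In case (1) put $\mathcal E=g^*E$. In case (2) choose $t_1\in k$ such that the
point $t=t_1$ of the closed fibre lies outside $D$ and is mapped into $X^\circ$.
Then put $\mathcal E=g^*E(e\cdot\{t=t_1\})$ with $e$ large. In both cases $b^+$
extends to a global section $b_0$ of $\mathcal E$, and $J\mathcal E$ is
generated by a finite-dimensional $k$-space $\mathcal C$ of global sections.
Consider the sections $b=b_0+c$ with $c\in\mathcal C$.

Let $u$ be a geometric point of the closed fibre of $\Lambda$ outside $D$. The
evaluation map $\mathcal C\otimes_k\bar\kappa\to\mathcal E_u$ is onto. If
$u\ne t_1$, the condition $b(u)\in Z$ defines a proper closed subset of
$\mathcal C\otimes_k\bar\kappa$. This subset has codimension at least two if
$g(u)\in X^\circ$, which is the case for all but finitely many $u$. For $u=t_1$
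we exclude those $b$ whose leading coefficient at $u$ is zero or defines a point
of $Z$ at infinity. This is again a proper closed condition, since the
hyperplane at infinity has dimension $m-1$ and the fibre of $Z$ has dimension at
most $m-2$.

The union of all these subsets is not dense, while $\mathcal C$ is dense in
$\mathcal C\otimes_k\bar\kappa$. So we can choose $c\in\mathcal C$ outside this
union. Then $b$ is a morphism $\Lambda\to\hat E$ which extends $b^+$ and maps
the points of the closed fibre outside $D$ into $\hat E\setminus Z$.

\medskip
\emph{Step 4. The lift to $X'$.}
The map $s\circ b$ restricts to the dominant morphism $f\circ\xi'$ at $t=0$.
So $\sigma=f^{-1}\circ s\circ b$ is a well-defined rational map
$\Lambda\dashrightarrow X'$. By Step~3 it is defined at the points of the closed
fibre outside $D$.

Let $q$ be a closed point of $D$ and let $\rho:\Spec B'_q\to X'$ be the
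projection. Then $f\circ\rho=s\circ b_q$, and $b\equiv b_q$ modulo $\delta^3$.
By Lemma~\ref{Lift} of Appendix~A the pull-back of $I$ under $s\circ b$ becomes
the non-zero principal ideal $(\delta)$ in $B'_q$. As $B_q\to B'_q$ is
faithfully flat, this pull-back is already invertible in $B_q$. So $\sigma$ is
defined at $q$. The same Lemma shows that $\sigma\equiv\rho$ modulo $\delta^2$
over $B'_q$.

Thus $\sigma$ is defined on an open set $\Omega$ containing the closed fibre,
and hence also the section $t=0$. Its restriction to this section is a lift of
$f\circ\xi'$, so it equals $\xi'$. At $q=y$ the element $\delta^2$ lies in the
square of the maximal ideal. Hence the velocity of $\sigma$ is
$d\rho(\tilde w)=w$. In case (1), $f\circ\sigma=s\circ b$ is defined on all of
$\Aff^1_R$. In case (2), the only open subset of $\Pro^1_R$ containing the
closed fibre is $\Pro^1_R$ itself. This completes the proof.
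\end{proof}

\section{Appendix A: two lemmas on lifting and moving}

Let $f:X'\to X$ be the blow-up of a coherent ideal $I$. A morphism to $X$ which
is close enough to a liftable one is itself liftable.

\begin{lem}\label{Lift}
Let $B$ be a local domain and let $\rho:\Spec B\to X'$ be a morphism. Suppose
that the pull-back of $I$ under $f\circ\rho$ is $(\delta)$, where $\delta$ is a
non-zero non-unit. Let $\alpha:\Spec B\to X$ agree with $f\circ\rho$ modulo
$\delta^3$. Then the pull-back of $I$ under $\alpha$ is $(\delta)$, and the lift
of $\alpha$ to $X'$ agrees with $\rho$ modulo $\delta^2$.
\end{lem}

\begin{proof}
The morphisms $\alpha$ and $f\circ\rho$ have the same value at the closed point,
so both factor through an affine open set $\Spec A$. Choose generators
$h_0,\dots,h_l$ of $I$ on it such that $\rho$ factors through the chart
$\Spec A[h_1/h_0,\dots,h_l/h_0]$. After multiplying $\delta$ by a unit we have
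$(f\circ\rho)^*h_i=\delta u_i$ with $u_0=1$. Then
$\alpha^*h_i=\delta(u_i+\delta^2v_i)$ for some $v_i\in B$, and $1+\delta^2v_0$
is a unit. Hence the $\alpha^*h_i$ generate $(\delta)$, and
$\alpha^*h_i/\alpha^*h_0\equiv u_i$ modulo $\delta^2$.
\end{proof}

The second lemma says that complete local sprays reach a general point.

\begin{lem}\label{Reach}
Let a smooth variety $X$ be completely elliptic at a closed point $x$, and let
$X^\circ\subset X$ be a dense open subset. Then there is a complete local spray
at $x$ whose closed fibre meets $X^\circ$.
\end{lem}

\begin{proof}
Put $R=\cO_{X,x}$. Choose an affine open neighbourhood $U$ of $x$ and morphisms
$\sigma_i:U\times\Pro^1\to X$, $1\le i\le n$, which are the identity at $t=0$
and whose velocities at $x$ form a basis. By (G1) there are rank one sprays
$(L_i,s_i)$ on $X$ whose restrictions to $U$ are identified with
$\sigma_i|_{U\times\Aff^1}$.

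Let $\Sigma\subset X(k)$ be the set of values taken by the complete local sprays
at $x$ at the point $t=1$ of the closed fibre. The constant spray shows that
$x\in\Sigma$. We claim that $\sigma_i(u,a)\in\Sigma$ for all
$u\in\Sigma\cap U$ and $a\in k$.

Let $g:\Pro^1_R\to X$ be a complete local spray with value $u$ at $t=1$. Choose
$t_1\in k\setminus\{0,1\}$ such that $g$ maps the point $t=t_1$ of the closed
fibre into $U$. For large $e$ the line bundle $g^*L_i(e\cdot\{t=t_1\})$ has a
section $b$ which vanishes along $t=0$, takes the value $a$ at the closed point
$t=1$, and is a generator at the closed point $t=t_1$. Away from $t=t_1$ the map
$s_i\circ b$ is a morphism. Near $t=t_1$ the section $b$ is a morphism to
$\Pro^1$ and $s_i\circ b=\sigma_i(g,b)$, so it is a morphism there as well. Thus
$s_i\circ b$ is a complete local spray with value $\sigma_i(u,a)$ at $t=1$,
which proves the claim.

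It follows that $\Sigma$ contains the image of the map
\[
(a_1,\dots,a_n)\mapsto
\sigma_n(\cdots\sigma_2(\sigma_1(x,a_1),a_2)\cdots,a_n),
\]
which is defined on a neighbourhood of the origin of $\Aff^n$. This map is
\'etale at the origin, so its image meets $X^\circ$.
\end{proof}

\section{Appendix B: a geometric lemma}

Let $R$ be a noetherian local $k$-algebra with residue field $\kappa$. Let
$\lambda$ be the generic point of the closed fibre of $\Aff^1_R$ and let $o$ be
the point $t=0$ of this fibre. Let $\cS\to\Aff^1_R$ be a separated morphism of
finite type and let $\delta\in\cO(\cS)$. Let $\eta:\Spec R\to\cS$ be a section
over $t=0$ and let $y$ be the image of the closed point. Put
$Q_0=\{\delta^3=0\}\subset\cS$. We assume the following.
\begin{itemize}
\item[(i)] The point $y$ lies in $Q_0$ and is isolated in the fibre of $Q_0$
over $o$.
\item[(ii)] The base change of $Q_0$ to the local ring of $\Aff^1_R$ at
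$\lambda$ is finite over this ring.
\item[(iii)] $\cS$ is smooth of relative dimension one over $\Aff^1_R$ at $y$
and at the points of $Q_0$ lying over $\lambda$.
\end{itemize}
Finally, let $\ell\in\cO(\cS)$ vanish on $\eta$ and restrict to a local
parameter at $y$ on the fibre of $\cS$ over $o$.

The proof below passes to a scheme finite over the line and cuts out on it a
general divisor which is finite over the local base and avoids finitely many bad
points. This device comes from the geometric lemmas of Ojanguren--Panin
\cite{OP} and Panin--Pimenov \cite[Appendix~B]{PP}. Here it is applied to the
non-reduced scheme $Q_0$, and the divisor has to embed in the given line.

\begin{lem}\label{Geom}
There is a subscheme $D\subset Q_0$, finite over $R$ and containing $y$, with
the following properties.
\begin{itemize}
\item[(a)] The morphism $D\to\Aff^1_R$ is a closed immersion.
\item[(b)] For each closed point $q\in D$ there is $\varphi_q\in\cO_{\cS,q}$
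such that $B'_q=\cO_{\cS,q}/(\varphi_q)$ is essentially \'etale over $\Aff^1_R$
and $\cO_{D,q}=B'_q/(\delta^3)$.
\item[(c)] The function $\varphi_y$ vanishes on $\eta$ and is congruent to
$\ell$ modulo the square of the maximal ideal.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q\subset Q_0$ be the open set where $Q_0$ is quasi-finite over $\Aff^1_R$
and $\cS$ is smooth of relative dimension one. It contains $y$ and the whole
finite scheme of (ii). By Zariski's main theorem $Q$ is a dense open subscheme
of a scheme $\bar Q=\Spec\bar B$ which is finite over $\Aff^1_R$. Over the local
ring at $\lambda$ the scheme $Q$ is both closed and dense in $\bar Q$, so it
coincides with $\bar Q$. Hence there is a finite closed set
$T_0\subset\Aff^1_\kappa$, containing $o$, such that all points of $\bar Q$ over
$\Aff^1_\kappa\setminus T_0$ lie in $Q$. Choose a monic polynomial $\pi\in R[t]$
whose reduction has zero set $T_0$.

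Let $\mathfrak n\subset\bar B$ be the maximal ideal of $y$. The section $\eta$
embeds $\Spec R/(\eta^*\delta^3)$ in $\bar Q$ as a closed subscheme whose only
closed point is $y$. Let $\mathfrak a\subset\bar B$ be its ideal. Note that
$t\in\mathfrak a\subset\mathfrak n$ and
$\ell\in\mathfrak a\bar B_{\mathfrak n}$. Clearing denominators and using the
Chinese remainder theorem, we find $\varphi_0\in\mathfrak a$ which is congruent
to $\ell$ modulo $\mathfrak n^2\bar B_{\mathfrak n}$ and takes the value $1$ at
all other points of $\bar Q$ over $T_0$.

Fix a finite set of generators of the $R[t]$-module $\bar B$ and let $\Psi$ be
its $k$-span. For $\psi\in\Psi$, multiplication by $\varphi_0+t^2\pi\psi$ is
expressed on these generators by a square matrix $M_\psi$ over $R[t]$. We can
choose these matrices with entries of degree at most $d$, where $d\ge1$ does not
depend on $\psi$. Put
\[
\varphi=\varphi_0+t^2\pi\psi-t^{d+1}\pi,\qquad D=\Spec\bar B/(\varphi).
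\]
By the Cayley--Hamilton theorem the polynomial $\det(t^{d+1}\pi-M_\psi)$
vanishes on $D$. It is monic in $t$, so $D$ is finite over $R$.

The function $\varphi$ lies in $\mathfrak a$, is congruent to $\ell$ modulo
$\mathfrak n^2\bar B_{\mathfrak n}$, and has no zero over $T_0$ other than $y$.
So all closed points of $D$ lie in $Q$, and therefore $D\subset Q$.

It remains to choose $\psi$. Let $Q^*$ be the part of
$\bar Q\otimes_R\bar\kappa$ lying outside $T_0$. It is finite over an open
subset of the line, and $t^2\pi$ is invertible on it. At a point $q\in Q^*$ the
function $\delta^3$ vanishes to order at least two. So the tangent space at $q$
to the fibre of $Q^*$ over the line is the tangent line to the fibre of $\cS$.
We call it the vertical line at $q$. The space $\Psi\otimes_k\bar\kappa$ maps
onto the ring of functions of every fibre of $Q^*$. Hence each of the following
conditions defines an affine subspace of codimension two in
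$\Psi\otimes_k\bar\kappa$:
\begin{itemize}
\item $\varphi$ vanishes at two given distinct points of one fibre;
\item $\varphi$ vanishes at a given point $q$, and $d\varphi$ vanishes on the
vertical line at $q$.
\end{itemize}
The pairs of points in the first condition, and the points in the second one,
form families of dimension at most one. So the union of these subspaces is not
dense, and we choose $\psi\in\Psi$ outside it.

For this $\psi$, distinct geometric points of $D\otimes_R\kappa$ have distinct
coordinates $t$, and at each of them $\varphi$ is a local parameter on the fibre
of $\cS$. At $y$ this holds by the assumption on $\ell$. Thus every non-empty
geometric fibre of the finite morphism $D\to\Aff^1_R$ over a point of
$\Aff^1_\kappa$ is one reduced point. Every closed point of the image of $D$
lies in $\Aff^1_\kappa$, so (a) follows from Nakayama's lemma.

For a closed point $q\in D$ let $\varphi_q\in\cO_{\cS,q}$ be a lift of
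$\varphi$. It is a local parameter on the geometric fibre of the smooth curve
$\cS\to\Aff^1_R$, which gives (b). The ideal of $\eta$ in $\cO_{\cS,y}$ maps
onto $\mathfrak a\bar B_{\mathfrak n}$, so $\varphi_y$ can be taken in this
ideal. Since $\delta^3$ lies in the square of the maximal ideal of
$\cO_{\cS,y}$, this gives (c).
\end{proof}

\end{document}
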